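\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
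\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\rk}{rk}

\title[Subvarieties of Dolgachev's moduli space]{On subvarieties of the moduli space of Calabi-Yau manifolds coming from $2n+2$ hyperplanes in $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$, the variation of Hodge structure of the double covers of $\P^n$ branched along $2n+2$ hyperplanes is known not to factor canonically through a Hermitian symmetric domain. We prove that every subvariety of the $n^2$-dimensional moduli space on which it does so factor has dimension at most $2n-1$. The hyperelliptic locus attains this bound. We also determine the algebraic monodromy group of every subvariety through a very general hyperelliptic point: it is the full symplectic or special orthogonal group unless the subvariety consists of self-associated arrangements. For eight planes in $\P^3$, the monodromy is Zariski dense along every subvariety of dimension at least seven, and seven is optimal.
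\end{abstract}

\maketitle

\section{Introduction}

When the period map of a moduli space fails to identify it with an open part of a locally symmetric variety, one may ask on which subvarieties a Hermitian description survives, and along which the monodromy drops. We study these questions for the moduli space $\fM$ of ordered arrangements of $2n+2$ hyperplanes in general position in $\P^n$. It is smooth of dimension $n^2$. The double covers branched along the arrangements have Calabi-Yau resolutions. The anti-invariant parts of their middle cohomology form a polarized variation of $\Q$-Hodge structures $\V$ on $\fM$, of weight $n$ and with Hodge numbers $\binom nq^2$.

For $n\le 2$ this variation is of Hermitian type (see \cite{MSY}). Dolgachev asked whether it always comes from the canonical variation on the domain $D^I_{n,n}$. After earlier work of Sasaki, Yamaguchi and Yoshida \cite{SYY}, Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ} proved three results for $n=3$. The variation $\V$ does not factor canonically. Its monodromy is Zariski dense in $Sp_{20}$. Finally, its factorization through Siegel space over the hyperelliptic locus $\fH$ extends to no larger subvariety. Sheng, Xu and Zuo \cite{SXZ} obtained non-factorization through $D^I_{n,n}$ and Zariski density for all $n\ge3$. Density for more general cyclic covers is due to Xu \cite{Xu}, and the $\ell$-adic monodromy of the double covers for odd $\ell$ to Xia and Xu \cite{XX}.

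Throughout, $n\ge3$. Our first result is the optimal form of the non-factorization theorem. The terminology is recalled in \S3.

\begin{theorem}\label{thm1}
Let $Z\subset\fM$ be a connected, locally closed complex submanifold on which $\V$ factors canonically. Then
$$\dim Z\le 2n-1.$$
The hyperelliptic locus $\fH$ attains this bound.
\end{theorem}

For $n=3$ this contains both Theorem 1.1 and Theorem 1.4 of \cite{GSSZ}. We do not assume that $Z$ is algebraic or that it meets $\fH$.

For an irreducible algebraic subvariety $Z\subset\fM$, let $\Mon(Z)$ be the identity component of the Zariski closure of the monodromy group of $\V$ on the smooth locus of $Z$. For a polarized space $V$ of weight $n$, write $G(V)$ for $Sp(V)$ if $n$ is odd and $SO(V)$ if $n$ is even. Between $\fH$ and $\fM$ lies the locus $\fS$ of self-associated arrangements, of dimension $n(n+1)/2$. We call a point of $\fH$ \emph{Hodge generic} if the Jacobian of its hyperelliptic curve has special Mumford-Tate group $Sp_{2n}$. A very general point of $\fH$ has this property.

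\begin{theorem}\label{thm2}
Let $Z\subset\fM$ be an irreducible subvariety of positive dimension that contains a Hodge generic point of $\fH$, and let $V$ be a fibre of $\V$.
\begin{enumerate}
\item[(i)] If $Z\not\subset\fS$, then $\Mon(Z)=G(V)$.
\item[(ii)] If $Z\subset\fS$ and $Z\not\subset\fH$, then $\Mon(Z)=G(V^+)\times G(V^-)$, where $V=V^+\oplus V^-$ and $\dim V^\pm=\frac12\bigl(\binom{2n}{n}\pm2^n\bigr)$.
\item[(iii)] If $Z\subset\fH$, then $\Mon(Z)$ is the image of $Sp_{2n}$ under $\wedge^n$.
\end{enumerate}
In each case $\Mon(Z)$ is also the generic special Mumford-Tate group on $Z$.
\end{theorem}

The case $Z=\fM$ is the density theorem of \cite{GSSZ,SXZ}, which we do not use. By (i), one curve through a Hodge generic point of $\fH$ already has dense monodromy unless it lies in $\fS$. For $n=3$ the locus $\fS$ parametrizes Cayley octads. There Terasoma \cite{Te2} identified the summand of rank six with the cohomology of a curve of genus three, and showed that its complement does not come from abelian schemes.

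For the threefolds of \cite{GSSZ} we also obtain an optimal statement with no condition on the position of $Z$.

\begin{theorem}\label{thm3}
Let $n=3$. Then $\Mon(Z)=Sp_{20}$ for every irreducible subvariety $Z\subset\fM$ of dimension at least $7$. This fails in dimension $6$.
\end{theorem}

We do not decide whether $\fH$ is the only subvariety attaining the bound of Theorem \ref{thm1}, and we do not classify all subvarieties along which the monodromy drops.

The proofs in \cite{GSSZ,SXZ} compute a characteristic subvariety at a general or a well-chosen point. An arbitrary subvariety requires information at \emph{every} point. In \S4 we bound from below the rank of multiplication by an element of the Jacobian ring, and study the elements that attain the bound. A canonical factorization in dimension $2n$ would produce too many of them. The use of ranks at degenerate matrices to distinguish a form from the determinant is in the spirit of Mignon and Ressayre \cite{MR}. In \S5 we describe the Jacobian ring along $\fH$ by symmetric polynomials. The theorems are proved in \S6.

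\section{The Calabi-Yau Family and Two Subloci}

\subsection{The Jacobian ring}
Put $m=2n+2$. The equations of an arrangement $\fA\in\fM$ embed $\C^{n+1}$ as a subspace $W\subset\C^m$. Let $U=W^\perp$ for the standard bilinear form, and put $X=W^*$, $Y=U^*$. The coordinates of $\C^m$ restrict to $x_i\in X$ and $y_i\in Y$. Any $n+1$ of the $x_i$ are independent, and so are any $n+1$ of the $y_i$. Hence the forms $x_i\otimes y_i$ have no common zero on $\P(W)\times\P(U)$. Their sum vanishes, so they span a space $E$ of dimension $2n+1$. Consider the bigraded ring $S$ and its diagonal subring $R$:
$$S=(\Sym X\otimes\Sym Y)/(E),\qquad R=\bigoplus_q R_q,\qquad R_q=S_{q,q}.$$

\begin{proposition}[{\cite[\S5]{GSSZ}, \cite{SXZ}}]\label{jac}
There are isomorphisms $T_\fA\fM\cong R_1$ and $\V_\fA^{n-q,q}\cong R_q$ under which the Higgs field is multiplication. Up to a constant factor, the deformation $x_i\mapsto x_i+\epsilon x$ corresponds to $xy_i$.
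\end{proposition}

Indeed, $R$ is the invariant part of the Jacobian ring \cite{Te1} of the Kummer cover, with the squares of the coordinates renamed $x_i$. The polarization shows that the pairings $R_q\times R_{n-q}\to R_n\cong\C$ are perfect. In particular
$$R_{n-1}\cong R_1^*=E^\perp\subset W\otimes U.$$
We identify $\V_\fA\otimes\C$ with $R$, and elements of $R_1$ with operators on it.

\subsection{The hyperelliptic locus}
Let $\Pi_k$ be the space of polynomials of degree at most $k$ in one variable. The locus $\fH$ consists of the arrangements whose points $[x_i]\in\P(X)$ lie on a rational normal curve. It is smooth and closed of dimension $2n-1$. At such a point $W\cong U\cong\Pi_n$, and $x_i,y_i$ are multiples of evaluation at a point $\tau_i$. Let $C$ be the double cover of $\P^1$ branched at the $\tau_i$. Along $\fH$ one has $\V\cong\wedge^nH^1(C)$ by \cite[\S2]{GSSZ} and \cite[\S2]{SXZ}. The monodromy of $H^1(C)$ is Zariski dense in $Sp_{2n}$ by \cite{AC}.

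\subsection{The self-associated locus}
Association is the involution $W\mapsto U$ of $\fM$. Its fixed locus $\fS$ is smooth and contains $\fH$. A point of $\fS$ is represented, in finitely many ways, by a maximal isotropic subspace of $\C^m$. A change of sign exchanges the two families of such subspaces. So $\fS$ is irreducible of dimension $n(n+1)/2$. The next lemma is an instance of the duality of hypergeometric systems (cf.\ \cite{KM}).

\begin{lemma}\label{assoc}
The group $\Mon(\fS)$ acts reducibly on $V\otimes\C$.
\end{lemma}

\begin{proof}
Write $W$ as the graph of a square matrix $a=(a_{ij})$ with nonzero minors. The periods of the holomorphic $n$-form are
$$F(a)=\int\prod_jw_j^{-1/2}\prod_i(aw)_i^{-1/2}\,\Omega(w),$$
where $\Omega$ is the standard projective volume form. They satisfy
$$\partial_{ij}\partial_{kl}F=\partial_{il}\partial_{kj}F,\qquad \sum_ja_{ij}\partial_{ij}F=-\tfrac12F,\qquad\sum_ia_{ij}\partial_{ij}F=-\tfrac12F.$$
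The symbols of these equations define the ring $R$, so there are at most $\dim R$ independent local solutions. By Proposition \ref{jac} the periods supply that many.

The equations are invariant under $a\mapsto a^t$. The substitution $w\mapsto aw$ shows that $\det(a)^{-1}F(a^{-1})$ is again a period. Thus $F\mapsto\det(a)^{-1}F(a^{-t})$ is an automorphism of the local system of periods over the involution $a\mapsto a^{-t}$, which lifts association. Over the orthogonal matrices, a finite cover of $\fS$, it commutes with the monodromy. It is not a scalar there. Otherwise the period map would be invariant under association near a fixed point, contrary to the local Torelli theorem. Since the periods form the dual of the pullback of $\V$ up to a quadratic twist, the lemma follows.
\end{proof}

\section{Canonical Variations}

An irreducible Hermitian symmetric domain of rank $r$ carries a canonical complex variation of Hodge structures of weight $r$ \cite{Gro,SZ}. Its first two Hodge numbers are $1$ and the dimension of the domain. On a product of domains one takes the tensor product. For $D^I_{n,n}$ it is the $n$-th exterior power of the tautological variation of weight one.

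\begin{definition}
The variation $\V$ \emph{factors canonically} on $Z$ if, on a nonempty open subset of $Z$, it is isomorphic over $\C$ to the pullback of a canonical variation by a holomorphic map.
\end{definition}

This local condition is implied by the global one of \cite[\S3]{GSSZ}. Its infinitesimal form for $D^I_{n,n}$ is the following.

\begin{definition}
A subspace $T\subset R_1$ is \emph{exterior} if there is a graded isomorphism $R\cong\wedge^n(A\oplus B)$, with $\dim A=\dim B=n$, under which each $t\in T$ acts as the derivation induced by a linear map $A\to B$. The grading counts the factors from $B$.
\end{definition}

\begin{lemma}\label{domains}
If the canonical variation on $D$ has the Hodge numbers of $\V$, then $D=D^I_{n,n}$, or else $n=3$ and $D=D^I_{1,1}\times D^{IV}_8$.
\end{lemma}

\begin{proof}
The last Hodge number is $1$, so all factors of $D$ are of tube type. Their Hodge polynomials have product
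$$h_n(x)=\sum_q\binom nq^2x^q=\sum_k\binom nk\binom{2n-k}{n}(x-1)^k.$$
For $n=3$ the claim follows from $h_3=(1+x)(1+8x+x^2)$, as in \cite[\S3]{GSSZ}.

For $n\ge4$, Bertrand's postulate gives a prime $p$ with $n<p<2n-2$. Modulo $p$, the root $1$ of $h_n$ has multiplicity $e=2n-p+1\ge4$. As $p^2\nmid h_n(1)$, a single factor of $D$ accounts for this multiplicity. Its rank $r$ is at least $e$, so it is $D^I_{r,r}$, $D^{II}_{2r}$ or $D^{III}_r$.

In the first case the Hodge polynomial is $h_r$, and the multiplicity forces $r=n$. In the second its value at $1$ is a power of $2$, which is impossible. In the third, $\dim D=n^2$ forces $r\le n-2$. The coefficient of $(x-1)^k$ is then $\frac1{r+1}\binom{r+1}{k}\binom{2r+2-k}{r+2}$. For $k=e-1$ this is prime to $p$, a contradiction.
\end{proof}

\section{Elements of Minimal Rank}

In this section $\fA\in\fM$ is arbitrary.

\subsection{Tight linear systems}
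Let $\dim X'=a+1$ and $\dim Y'=b+1$. A subspace $E'\subset X'\otimes Y'$ without base points on $\P^a\times\P^b$ satisfies
\begin{equation}\label{hopf}
\dim E'\ge a+b+1.
\end{equation}
Dually, the values of a bilinear map on $\C^{a+1}\times\C^{b+1}$ without zero divisors span at least $a+b+1$ dimensions. We call $E'$ \emph{tight} if it has no base points, $a,b\ge1$, and equality holds in \eqref{hopf}. An example is the \emph{Hankel system} in $\Pi_a^*\otimes\Pi_b^*$, consisting of the forms that depend only on the product of the two arguments. Its decomposable tensors are the multiples of $\mathrm{ev}_\tau\otimes\mathrm{ev}_\tau$, $\tau\in\P^1$.

Decomposable tensors will be counted up to scalars. The following lemma is known in the languages of Steiner bundles and of codes \cite{AO,MZ}.

\begin{lemma}\label{tight}
Let $E'$ be tight.
\begin{enumerate}
\item[(i)] The left factors of at most $a+1$ distinct decomposable tensors of $E'$ are independent. The same holds for the right factors of at most $b+1$.
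\item[(ii)] If $E'$ contains $a+b+3$ distinct decomposable tensors, it is isomorphic to the Hankel system.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $k+1\le a+1$ left factors are minimally dependent, with span $X_0$. Applying \eqref{hopf} modulo $X_0$ gives $\dim (E'\cap X_0\otimes Y')\le k$. So the $k+1$ tensors are dependent, and by minimality their right factors are proportional. For $k=1$ this is absurd. By symmetry, distinct tensors have non-proportional right factors, which excludes every $k$.

(ii) By (i), any $a+b+1$ of the tensors are independent. Hence there are two linear relations $(\gamma_l)$ and $(\gamma_lz_l)$ among them, with all $\gamma_l\ne0$ and the $z_l$ distinct. The left and right factors embed $X'^*$ and $Y'^*$ as subspaces $\mathcal W,\mathcal U\subset\C^{a+b+3}$. With coordinatewise products, $\mathcal W+z\mathcal W$ is orthogonal to $\gamma\,\mathcal U$, so it has dimension at most $a+2$. Thus some $w\neq0$ has $w,zw,\dots,z^aw\in\mathcal W$. If these were dependent, their span would be stable under $z$ and contain a unit vector, contrary to (i). So they form a basis, and the left factors are multiples of the evaluations at the $z_l$. The same argument applies to $\mathcal U$.
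\end{proof}

In particular, if $\fA\notin\fH$, the $x_i\otimes y_i$ are the only decomposable tensors of $E$.

\subsection{The rank inequality}
A nonzero linear form on $S_{a,b}$ defines a Gorenstein quotient $Q$ of $S$ with socle in degree $(a,b)$. If $u\in Q_{c,d}$ is nonzero, then $Q/\Ann(u)$ is such a quotient with socle in degree $(a-c,b-d)$.

\begin{lemma}\label{gor}
One has $\dim Q_{1,0}\ge b+1$ if $a\ge1$, and $\dim Q_{0,1}\ge a+1$ if $b\ge1$. Moreover $\dim Q_{1,1}\ge ab$. If $a,b\ge2$ and $\dim Q_{1,1}=ab$, the first two inequalities are equalities.
\end{lemma}

\begin{proof}
The assertions are clear if $ab=0$. Otherwise at most $n$ of the $x_i$ and at most $n$ of the $y_i$ vanish in $Q$. So some index $i$ is \emph{active}, meaning that $x_i\ne0\ne y_i$ in $Q$. Since $x_i$ vanishes in $Q/\Ann(y_i)$, induction on $b$ gives the first inequality, and the second is symmetric. It follows that $\dim xQ_{0,1}\ge a$ for every nonzero $x\in Q_{1,0}$. The space $x_iQ_{0,1}$ is killed by $y_i$, so induction gives $\dim Q_{1,1}\ge a+a(b-1)$.

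Assume equality, with $a,b\geq2$. For every active $i$ we then have
\begin{equation}\label{eq}
\ker(y_i|Q_{1,1})=x_iQ_{0,1},\qquad\dim x_iQ_{0,1}=a,\qquad\dim y_iQ_{1,0}=b.
\end{equation}
Fix such an $i$. It suffices to show that any $x\in Q_{1,0}$ with $xy_i=0$ is a multiple of $x_i$. Choose $j$ active in $Q'=Q/\Ann(x_i)$. By \eqref{eq}, $xy_j=x_iy$ for some $y$, and so $x_jy=0$ in $Q'$. We have $\dim Q'_{0,1}=a$ and $\dim x_jQ'_{0,1}\ge a-1$. Therefore $y=\lambda y_j$ in $Q'$ for some scalar $\lambda$.

Now $x'=x-\lambda x_i$ is killed by $y_i$ and $y_j$. If $x'\ne0$, then \eqref{eq} gives $x_iQ_{0,1}=x'Q_{0,1}=x_jQ_{0,1}$, whence $x_iy_jQ_{0,1}=0$. This is impossible, because $x_iy_j\ne0$ and $b\ge2$.
\end{proof}

For $0\ne f\in R_{n-\kappa}$, put $\rk f=\dim fR_1$. The space $L_f=fR_{\kappa-1}\subset R_1^*$ is the orthogonal of $J_f=\Ann(f)\cap R_1$, and has dimension $\rk f$. We call $f$ \emph{minimal} if $\kappa\ge2$ and $\rk f=\kappa^2$.

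For $W'\subset W$ and $U'\subset U$, let $E(W',U')$ be the restriction of $E$ to $W'\times U'$. Its orthogonal is
$$L(W',U')=R_1^*\cap(W'\otimes U').$$
Let $\fF_\kappa\subset\Gr(\kappa+1,W)\times\Gr(\kappa+1,U)$ be the set of pairs for which $E(W',U')$ is tight. It is closed by \eqref{hopf}.

\begin{corollary}\label{rank}
Every nonzero $f\in R_{n-\kappa}$ has $\rk f\ge\kappa^2$. If $f$ is minimal, the smallest subspaces with $L_f\subset W_f\otimes U_f$ form a pair in $\fF_\kappa$, and $L_f=L(W_f,U_f)$. In this case every element of $R_{n-\kappa}$ killed by $J_f$ is a multiple of $f$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{gor} to the linear form $u\mapsto uf$ on $S_{\kappa,\kappa}$, and use \eqref{hopf}. For the last assertion, $R/J_fR$ is an Artinian reduction of the Segre ring of $\P^\kappa\times\P^\kappa$. Its Hilbert function is $\binom\kappa q^2$, which is $1$ in degree $\kappa$.
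\end{proof}

\subsection{Families of minimal elements}
Fix $2\le\kappa\le n-1$ and put $\rho=n-\kappa$. We use three known results.
\begin{itemize}
\item A fibre of the quotient of an affine variety by a reductive group admits an equivariant morphism to its closed orbit (Luna's slice theorem \cite{Lu}).
\item The identity component of the stabilizer of a tight system acts on $\P(X')$ through a subgroup of $SL_2$ in the representation $\Sym^a$. In particular it preserves a rational normal curve. This is the theorem of Ancona and Ottaviani \cite{AO} on stabilizers of nondegenerate matrices of boundary format.
\item A closed subvariety of $\P(\Sym^2\C^{n+1})$ all of whose points have rank $r$ has dimension at most $n+1-r$ (Graham \cite{Gra}).
\end{itemize}

\begin{lemma}\label{proj}
Both projections of $\fF_\kappa$ have dimension at most $\rho$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a component of $\fF_\kappa$, and let $d$ be the dimension of its image in $\Gr(\kappa+1,W)$. The tight systems in $\C^{\kappa+1}\otimes\C^{\kappa+1}$ form the complement of a hypersurface in a Grassmannian, hence an affine variety. As $\Phi$ is complete, it maps to one point of the quotient by $PGL_{\kappa+1}\times PGL_{\kappa+1}$. By Luna's theorem the structure group reduces to the stabilizer of a tight system. After a finite \'etale cover of $\Phi$, we therefore obtain a $\P^1$-bundle of rational normal curves in the spaces $\P(W'^*)$.

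Consider the $\P^{\kappa-2}$-bundle of effective divisors of degree $\kappa-2$ on these curves. The elements of $W'$ vanishing on such a divisor form a three-dimensional space $W''$. It embeds the curve as a conic, whose equation is a point $c\in\P(\Sym^2W)$ of rank three. The pairs $(W',c)$ form a projective variety of dimension at least $d+\kappa-2$.

We claim that $(W',c)\mapsto c$ is finite. Take a smooth complete curve mapping to the $\P^{\kappa-2}$-bundle, with $c$ constant. The $\P^1$-bundle is trivial over it. So $W'\cong\Pi_\kappa\otimes\mathcal L$ and $W''\cong\Pi_2\otimes\mathcal L\otimes\mathcal L'$, with line bundles $\mathcal L$ and $\mathcal L'\subset\Pi_{\kappa-2}\otimes\sO$ of nonpositive degree. Since $W''$ is constant, both degrees vanish and $W'$ is constant. This proves the claim. Graham's theorem now gives $d+\kappa-2\le n-2$.
\end{proof}

For $(W',U')\in\fF_\kappa$, let $N$ be the vector space of linear maps $\phi:W'\to W$ such that
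$$x_i\circ\phi\in\C\cdot x_i|_{W'}\quad\text{whenever } y_i|_{U'}\ne0\text{ or }x_i|_{W'}=0.$$
Define $N'\subset\Hom(U',U)$ symmetrically. Both contain the inclusion.

\begin{lemma}\label{fam}
\begin{enumerate}
\item[(i)] Nonzero elements of $N$ and $N'$ are injective. The rule $(\phi,\psi)\mapsto(\phi W',\psi U')$ defines a finite morphism $\P(N)\times\P(N')\to\fF_\kappa$. It pulls the bundle $L$ back to $\sO(-1,-1)^{\kappa^2}$.
\item[(ii)] Let $\Phi\subset\fF_\kappa$ be irreducible and closed, and let $(W',U')$ be a general point of it. The inclusion of any irreducible closed subvariety of $\Phi$ through this point on which $U'$ is constant factors through $\P(N)$. The symmetric statement holds for $N'$.
\item[(iii)] If $\fA\notin\fH$, then $\dim\fF_\kappa\le2\rho-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\phi$ has rank $e$ with $1\le e\le\kappa$. If $(x_i\circ\phi)\otimes y_i|_{U'}\neq0$, it is a decomposable tensor of $E(W',U')$ whose left factor vanishes on $\ker\phi$. There are at most $e$ such tensors by Lemma \ref{tight}. So $\dim E(\phi W',U')\le e$, contrary to \eqref{hopf}. By the definition of $N$ and $N'$, the system $E(\phi W',\psi U')$ pulls back into $E(W',U')$. Hence it is tight, and $L(\phi W',\psi U')=(\phi\otimes\psi)L(W',U')$. The morphism is finite because the Pl\"ucker bundles pull back to an ample class.

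(ii) At the chosen point, the nonzero tensors $x_i\otimes y_i$ include at least $2\kappa+1$ distinct ones. Their right factors remain right factors of decomposable tensors on the whole subvariety, since this is a closed condition. By Lemma \ref{tight}, the corresponding left factors are unique up to scalars and are everywhere in general position. The moduli space of such configurations is affine, so the configuration is projectively constant. Matching the left factors identifies $W'$ with every other member by a map $\phi$, unique up to a scalar. If $x_i|_{W'}=0$, then $x_i$ vanishes on all members, as the point is general in $\Phi$. Thus $\phi\in N$.

(iii) Otherwise there is a component of dimension $2\rho$. At a general point of it, Lemma \ref{proj} and (ii) give $\dim N,\dim N'\ge\rho+1$. By (i) and \eqref{hopf}, these are equalities, and $N\otimes W'\to W$ and $N'\otimes U'\to U$ are surjective. So no $x_i$ vanishes on $W'$ and no $y_i$ on $U'$. Then $X\subset N^*\otimes W'^*$ is a tight system in which all $m\ge n+3$ elements $x_i$ are decomposable. By Lemma \ref{tight} they lie on a rational normal curve.
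\end{proof}

\begin{lemma}\label{square}
If $\fA\notin\fH$, only finitely many pairs $(W_t,U_t)$ arise from minimal elements $t\in R_1$ with $t^2=0$.
\end{lemma}

\begin{proof}
Write $W_t=\ker\xi$ and $U_t=\ker\eta$. Then $J_t=\xi Y+X\eta$. The kernel $E_0$ of $E\to E(W_t,U_t)$ has a basis $\xi\otimes\eta_k+\xi_k\otimes\eta$, $k=1,2$. Put
$$\delta=\xi_1\otimes\eta_2-\xi_2\otimes\eta_1.$$
In $S$ we have $\xi\delta=\eta\delta=0$, so the class of $\delta$ is a multiple of $t$ by Corollary \ref{rank}. Since $t^2=0$ means $t\in J_t$, we obtain
\begin{equation}\label{delta}
\delta|_{W_t\times U_t}\in E(W_t,U_t).
\end{equation}

\emph{Step 1: either $\xi$ is proportional to some $x_i$, or $\eta$ to some $y_i$.} Suppose not. Since $\fA\notin\fH$, the space $E_0$ then contains no tensor with left factor $\xi$ or right factor $\eta$. So the maps
$$\bar\xi=(\xi_1,\xi_2):W_t\to E_0^*,\qquad\bar\eta=(\eta_1,\eta_2):U_t\to E_0^*$$
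are surjective.

Any four of the $x_i$ are independent, so at most one pair of them becomes proportional on $W_t$. Thus $E(W_t,U_t)$ contains at least $2n+1$ decomposable tensors and is a Hankel system. After rescaling, $W_t=U_t=\Pi_{n-1}$, and $x_i$, $y_i$ restrict to $\mathrm{ev}_{z_i}$, $\gamma_i\mathrm{ev}_{z_i}$ with $\gamma_i\ne0$. Put
$$\Lambda_k=\Bigl\{c\in\C^m:\sum_ic_i\gamma_iz_i^l=0\text{ for }0\le l\le k\Bigr\}.$$
The map $c\mapsto\sum c_ix_i\otimes y_i$ identifies $E_0$ with $\Lambda_{2n-2}/\C(1,\dots,1)$. The rational function $\sum\gamma_i/(z_i-z)$ is nonzero. So after moving a general point of $\P^1$ to infinity, we have $(1,\dots,1)\notin\Lambda_{2n-1}$, and $\Lambda_{2n-1}\cong E_0$.

Multiplication by $(z_i)$ now induces an endomorphism of $E_0$. Let $\zeta$ be its transpose. If $u\in U$ has $\eta(u)=1$, then $\bar\xi(p)$ is the functional $c\mapsto\sum c_ip(z_i)y_i(u)$. Hence $\bar\xi(p)=p(\zeta)\bar\xi(1)$, and likewise for $\bar\eta$. By Cayley-Hamilton, both maps are already surjective on $\Pi_1\subset\Pi_{n-2}$.

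We have $\delta(p,p')=\det(\bar\xi(p),\bar\eta(p'))$, and \eqref{delta} gives $\delta(zp,p')=\delta(p,zp')$. So $\zeta$ is self-adjoint for a symplectic form on a plane, and is a scalar. Then $\bar\xi$ has rank at most one, a contradiction.

\emph{Step 2.} If there were infinitely many pairs, we could assume by symmetry that infinitely many have $\xi=x_i$ for one $i$. For these take $\xi_1=0$ and $\eta_1=y_i$. The system $E(\ker x_i,U)$ is tight, of dimension $2n$, and contains the nonzero tensors $\xi_2\otimes\eta$. So it is the Hankel system on $\Pi_{n-1}\times\Pi_n$, and $\xi_2,\eta$ are multiples of evaluation at a point $\tau$, which takes infinitely many values. By \eqref{delta}, $p(\tau)\,y_i((z-\tau)p')$ is symmetric in $p,p'\in\Pi_{n-1}$. Thus $y_i$ kills $(z-\tau)^2\Pi_{n-2}$. For two values of $\tau$ these spaces span $\Pi_n$, since $n\ge3$. So $y_i=0$, which is absurd.
\end{proof}

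\subsection{Exterior subspaces}

\begin{proposition}\label{ext}
If $\fA\notin\fH$, every exterior subspace of $R_1$ has dimension at most $2n-1$.
\end{proposition}

\begin{proof}
Suppose that $T$ is exterior of dimension $2n$, and regard it as a subspace of $\Hom(A,B)$. Let $t\in T$ have rank $\rho=n-\kappa$ as a linear map, where $2\le\kappa\le n-1$. Put $K=\ker t$ and $K'=(tA)^\perp\subset B^*$. The image of the operator $t^\rho$ in $R_{n-1}\cong A\otimes B^*$ is $K\otimes K'$. So $f=t^\rho$ is minimal, with $L_f=K\otimes K'$.

A plane $K_2\subset A$ is killed by a nonzero element of $T$ exactly when the determinant of $T\to\Hom(K_2,B)$ vanishes. This determinant is a section of an ample line bundle on $\Gr(2,A)$. Such planes therefore form a set of dimension at least $2n-5$. Hence, for some $\kappa$, the kernels $K$ form a family of dimension at least
$$2n-5-2(\kappa-2)=2\rho-1.$$
If $\rho=1$, then $t^2=0$, and this contradicts Lemma \ref{square}. So $\rho\ge2$.

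The pairs in $\fF_\kappa$ with $L$ of the form $K\otimes K'$, where $\dim K=\dim K'=\kappa$, form a closed set. By Lemma \ref{fam}(iii), it contains a component $\Phi$ of $\fF_\kappa$ of dimension $2\rho-1$ on which the map $K$ is generically finite. Take a general point of $\Phi$, and put $P=\P(N)$, $P'=\P(N')$. Both have dimension at least $\rho-1\ge1$, by Lemmas \ref{proj} and \ref{fam}(ii). The image of $P\times P'$ lies in $\Phi$, because the point lies on no other component. Also $K$ is nonconstant along both factors.

On $P\times P'$ we have $K\otimes K'\cong\sO(-1,-1)^{\kappa^2}$, and $K,K'$ are subbundles of trivial bundles. On a line in either factor, one of them is therefore trivial and the other is $\sO(-1)^\kappa$. It follows that $K'$ is constant and $K\cong\sO(-1,-1)^\kappa$.

Fix any point of $P\times P'$, with pair $(W',U')$. Let $A_1$ and $A_2$ be the spans of the spaces $K$ along the two factors through it. By \eqref{hopf}, each has dimension at least $\kappa+\rho-1$. Moreover
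$$A_1\otimes K'\subset W\otimes U',\qquad A_2\otimes K'\subset W'\otimes U.$$
So $(A_1\cap A_2)\otimes K'\subset L(W',U')$, which gives $A_1\cap A_2=K$. Thus $\dim(A_1+A_2)\ge\kappa+2\rho-2\ge n$, and
$$A\otimes K'\subset W\otimes U'+W'\otimes U.$$
Hence $W'^\perp\otimes U'^\perp\subset X\otimes Y$ annihilates the fixed space $A\otimes K'$, at every point of $P\times P'$. The spaces $W'$ have zero intersection, as $\sO(-1)$ has no sections on $P$. So the $W'^\perp$ span $X$, and similarly the $U'^\perp$ span $Y$. This forces $A\otimes K'=0$, a contradiction.
\end{proof}

\section{The Infinitesimal Variation along the Hyperelliptic Locus}

In this section $\fA\in\fH$ and $V=R$. Put $A=H^{1,0}(C)=\Pi_{n-1}$, $B=A^*$, $H=A\oplus B$ and $\fsp=\fsp(H)$. Let $b_0,\dots,b_{n-1}$ be the basis of $B$ dual to the monomials.

\subsection{A model by symmetric polynomials}
Here $E$ is the Hankel system. So $R_q^*$ consists of the polynomials in $s_1,\dots,s_q,t_1,\dots,t_q$ that are symmetric in the $s_i$ and in the $t_i$, have degree at most $n$ in each variable, and vanish for $s_1=t_1$. Dividing by $\prod_{i,j}(s_i-t_j)$ identifies $R_q^*$ with the space $\sP_q$ of all such bisymmetric polynomials of degree at most $n-q$ in each variable, with no vanishing condition. For $v\in R_1$ and $f\in R_{q-1}$,
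\begin{equation}\label{mult}
\langle vf,p\rangle=\Bigl\langle v\otimes f,\ p\prod_{j\ge2}(s_1-t_j)(s_j-t_1)\Bigr\rangle,
\end{equation}
where $v$ acts on $(s_1,t_1)$. The ring depends only on $n$, and we write $R(n)$ when necessary. The group $SL_2$ acts on it by automorphisms. So does the exchange of the $s_i$ with the $t_i$. Its eigenspaces $V^\pm$ have dimensions $\frac12\bigl(\binom{2n}n\pm2^n\bigr)$.

As an $SL_2$-module,
$$R_1=B\otimes B=M_0\oplus\dots\oplus M_{n-1},\qquad M_l\cong\Sym^{2n-2-2l}\C^2.$$
The summands with even $l$ make up $R_1^+=\Sym^2B$, and the others $R_1^-=\wedge^2B$. The summand $M_l$ has an extreme vector $v_l=\sum_{i+j=l}(-1)^ic_i\,b_i\otimes b_j$ with all $c_i>0$. The summand $M_0$ is spanned by the elements $h_l=\sum_{i+j=l}b_i\otimes b_j$, or equally by the evaluations $\epsilon_\tau$ at $s=t=\tau$. By Proposition \ref{jac}, moving $\tau_i$ gives a multiple of $\epsilon_{\tau_i}$. So $M_0=T_\fA\fH$.

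Multiplication by the Vandermonde determinants of the $s_i$ and of the $t_i$ identifies $\sP_q$ with $\wedge^qA\otimes\wedge^qA$. Dually we get an $SL_2$-equivariant isomorphism
\begin{equation}\label{fock}
R\cong\bigoplus_q\wedge^qB\otimes\wedge^qB\cong\wedge^nH.
\end{equation}
With suitable signs in each degree, the derivation $b\otimes b'\in\Hom(A,B)$ acts in the middle term by wedging the two factors with $b$ and $b'$. By \eqref{mult}, each $\epsilon_\tau$, and hence each element of $M_0$, acts as the corresponding derivation.

\begin{lemma}\label{comm}
A degree zero endomorphism of $\wedge^nH$ that commutes with $M_0$ commutes with $\fsp$. The action of $\fsp$ on $R$ defined by \eqref{fock} is the one given by $\V_\fA\cong\wedge^nH^1(C)$.
\end{lemma}

\begin{proof}
If $h\in M_0$ is invertible as a map $A\to B$, then $h$, $h^{-1}$ and the grading form an $\fsl_2$-triple. So the endomorphism commutes with $h^{-1}\in\Sym^2A$. Inverting combinations of $n$ elements $\epsilon_\tau$ gives combinations of the squares of the Lagrange polynomials, and these span $\Sym^2A$. Together with one invertible $h$, they generate $\fsp$.

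Moving $\tau_i$ acts on $H^1(C)$ by a nonzero multiple of $\mathrm{ev}_{\tau_i}\otimes\mathrm{ev}_{\tau_i}$. These $m$ points of $\P(M_0)$ are in general position, so the two resulting maps $T_\fA\fH\to M_0$ are proportional. After rescaling by the grading, the two isomorphisms $R\cong\wedge^nH$ thus differ by a graded automorphism commuting with $M_0$.
\end{proof}

In particular $\fsp$ preserves $V^\pm$. Under $\fsp$, the space $V$ is the sum of pairwise non-isomorphic irreducible modules $V_{(q)}$, $0\le q\le n/2$, where $V_{(q)}$ is the primitive part of $\wedge^{n-2q}H$. Its lowest degree is $q$, and the projection of $R_q$ to $V_{(q)}$ is the product $\wedge^qB\otimes\wedge^qB\to\wedge^{2q}B$. We have $V_{(0)}\subset V^+$ and $V_{(1)}\subset V^-$.

\subsection{Calculations}

\begin{lemma}\label{split}
Let $v\in R_1\setminus M_0$. If a nontrivial decomposition $V=V'\oplus V''$ is stable under $\fsp$ and $v$, then $v\in R_1^+$ and the summands are $V^+$ and $V^-$.
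\end{lemma}

\begin{proof}
Say $V_{(0)}\subset V'$, and let $q\ge1$ be least with $V_{(q)}\subset V''$. Then $vR_{q-1}\subset V'$ projects to zero in $\wedge^{2q}B$. So it is annihilated by the polynomials $\prod_{i,j}(s_i-t_j)\prod_i\phi(s_i)\phi(t_i)$, $\phi\in\Pi_{n-2q}$. By \eqref{mult}, $v$ annihilates all polynomials in $s,t$ of the form
$$(s-t)\,\phi(s)\phi(t)\prod_{j=2}^q(s-t_j)^2(s_j-t)^2.$$
Put $k=n-2q$. The products $\phi(s)\phi(t)$ span the space $\Sigma$ of symmetric elements of $\Pi_k\otimes\Pi_k$. Counting dimensions gives $\Sigma\oplus t\Sigma=\Pi_k\otimes\Pi_{k+1}$. If $q\ge2$, the displayed polynomials therefore span all multiples of $s-t$ in $\sP_1$, and $v\in M_0$. So $q=1$. They then span the antisymmetric polynomials, and $v\in R_1^+$.

Now $V'\cap V^-$ and $V''\cap V^+$ are stable direct summands containing neither $V_{(0)}$ nor $V_{(1)}$. By the argument just given, they vanish.
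\end{proof}

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(i)] No nonzero element of $R_q$, $q\le n-2$, is killed by $R_1^-$.
\item[(ii)] If $w=\alpha(b_2\otimes b_0+b_0\otimes b_2)+\beta\, b_1\otimes b_1$ is nonzero, then $w^2\ne0$.
\item[(iii)] If $w=\mu\, b_1\otimes b_0+\nu\, b_0\otimes b_1$ is nonzero and $w^2=0$, then $\rk w>(n-1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing to a multiple, we may assume $q=n-2$. The element is then a functional on $R_2$, given by some $p\in\sP_2$. By \eqref{mult}, $p\prod_{i,j}(s_i-t_j)$ is antisymmetric in $s_1,t_1$. It is also symmetric in $s_1,s_2$, so it is zero.

(ii) The values of $w^2$ on $s_1s_2$ and on $(s_1+s_2)(t_1+t_2)$ are $\alpha^2+\beta^2$ and $2\beta(2\alpha-\beta)$.

(iii) The value of $w^2$ on $1$ is $\mu^2+\nu^2$. So $\mu$, $\nu$ and $\mu-\nu$ are nonzero. Apply \eqref{mult} to $\phi(s_1)\phi(s_2)$, $\phi\in\Pi_{n-2}$. This shows that $L_w\subset\Pi_n\otimes\Pi_n$ contains
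$$(s-t)\,\phi(s)\bigl(\phi(0)(\mu s+\nu t)-\mu\phi'(0)st\bigr).$$
For $\phi=1$ the coefficients of the powers of $t$ span $\Pi_2$. Setting $t=0$ and varying $\phi$ gives $s^2\Pi_{n-2}$. So $L_w$ lies in no $W'\otimes U$ with $W'\ne W$, and Corollary \ref{rank} applies.
\end{proof}

\subsection{Lie algebras containing $\fsp$}
Let $\fg(V)$ denote the Lie algebra of $G(V)$.

\begin{proposition}\label{lie}
Let $\fh$ be the Lie algebra of a reductive subgroup of $G(V)$, with $\fsp\subset\fh$. Suppose that $T=\fh\cap R_1$ is larger than $M_0$. Then either $\fh=\fg(V)$, or $\fh=\fg(V^+)\oplus\fg(V^-)$ and $T=R_1^+$.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, either $V$ is irreducible under $\fh$, or $V^\pm$ are irreducible and $T\subset R_1^+$. Let $V'$ be one of these irreducible modules, and $\fh'$ the image of $\fh$ in $\fg(V')$. As $\dim V^+\ne\dim V^-$, it suffices by Goursat's lemma to prove $\fh'=\fg(V')$.

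\emph{Step 1: $\fh'$ is $\fg(V')$, $\fsp$ or $\fsl(H)$.} The algebra $\fh'$ is semisimple. A long root vector of $\fsp$ has square zero on $V'$. In a nontrivial tensor decomposition of $V'$ it would therefore act trivially on one factor. So would $\fsp$, although $V'$ is multiplicity free under $\fsp$. Hence $\fh'$ is simple.

The highest root vector of $\fh'$ lies in the closure of every nonzero nilpotent orbit, so it too has square zero. Thus the highest weight of $V'$ has value $1$ on its coroot. For exceptional $\fh'$, the self-dual modules with this property have dimension $7$, $26$ or $56$. But $\dim V'$ is $6$, $14$, $20$, $27$, $43$ or at least $70$. So $\fh'$ is classical, with standard module $F$. If $V'$ is $F$ or its dual, then $\fh'=\fg(V')$. Otherwise $V'$ is a (half-)spin module, or a fundamental module of $\fsl(F)$ or $\fsp(F)$ of exterior degree between $2$ and $\dim F-2$.

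The coroot of a long root of $\fsp$ has largest eigenvalue $1$ on $V'$. So its positive eigenvalues on $F$ have sum $2$ in the spin case and $1$ in the other cases. On a nontrivial irreducible $\fsp$-module other than $H$, this sum exceeds $2$. In the spin case, $F$ is therefore $H\oplus H$ plus a trivial module. Then $V'$ contains $\wedge^{\rm even}H$ or $\wedge^{\rm odd}H$, neither of which is multiplicity free. In the other cases $F$ is $H$ plus a trivial module. Since $-1\in Sp(H)$ is a scalar on $V'$, it is a scalar on $F$, and $F=H$. If $\fh'=\fsl(H)$, self-duality gives $V'\cong\wedge^nH$, so $V'=V$.

\emph{Step 2: the remaining cases.} Suppose $\fh'\ne\fg(V')$. Then either $1\in V'$, or $V'=V^-$ and $n\ge4$. By Step 1, after conjugation by an automorphism commuting with $\fsp$, the space $T$ acts on $V'$ by derivations. It does so through a map $T\to B\otimes B$. Since $SL_2\subset Sp(H)$, the space $T$ is an $SL_2$-submodule and this map is equivariant. So $T$ contains some $M_l$ with $l\ge1$, on which the map is a scalar.

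Write $l=2k+1$ or $l=2k+2$, and put $e=h_0h_2\cdots h_{2k-2}$. Under \eqref{fock}, $e$ wedges both factors with $b_0\wedge\dots\wedge b_{k-1}$. By \eqref{mult} and induction on $k$,
$$R/\Ann(e)\cong R(n-k).$$
The projection $w\mapsto\bar w$ is dual to multiplication by $\prod(s_it_i)^k$. It sends $b_i\otimes b_j$ to $b_{i-k}\otimes b_{j-k}$, or to zero if an index is negative. It is injective on the plane $\langle h_l,v_l\rangle$, because the signs in $v_l$ alternate. Note that $n-k\ge3$.

Let $l$ be even. Some nonzero $w$ in this plane acts on $eV'$ as a multiple of the derivation $b_{k+1}\otimes b_{k+1}$. So $w^2eV'=0$. But $\bar w^2\ne0$ by Lemma \ref{calc}(ii), which is a contradiction if $1\in V'$. If $V'=V^-$, then $n-k\ge4$ and $\bar w^2$ is killed by $R(n-k)_1^-$. This contradicts Lemma \ref{calc}(i).

Let $l$ be odd. Then $V'=V$, and some nonzero $w$ in the plane acts on $eV$ as a multiple of the derivation $b_k\otimes b_{k+1}$. So $\bar w^2=0$ and $\rk\bar w\le(n-k-1)^2$. This contradicts Lemma \ref{calc}(iii).
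\end{proof}

\section{Proof of the Main Theorems}

We use the following standard consequences of the theorem of the fixed part (see \cite{An}). The group $\Mon(Z)$ is semisimple, and is normal in the generic special Mumford-Tate group on $Z$. At a smooth point of $Z$, its complex Lie algebra is stable under the Hodge grading and contains the Higgs operators of the tangent vectors to $Z$.

We also record an observation for $n=3$. Suppose that $R=V_1\otimes V_2$ as a graded space, with Hodge numbers $(1,1)$ and $(1,8,1)$. Suppose that a subspace $T\subset R_1$ acts by operators $t_1\otimes1+1\otimes t_2$. Then
\begin{equation}\label{tensor}
\dim T\le1.
\end{equation}
Otherwise some nonzero $t\in T$ would have $t_1=0$. Then $\rk t\le2$, whereas $\rk t\ge4$ by Corollary \ref{rank}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose $\dim Z\ge2n$. The open set on which $\V$ factors then contains a point $\fA\notin\fH$. By Lemma \ref{domains} and \eqref{tensor}, the domain is $D^I_{n,n}$. So $T_\fA Z$ is exterior, contrary to Proposition \ref{ext}. On $\fH$ we have $\V\cong\wedge^nH^1(C)$, which factors through $D^{III}_n\subset D^I_{n,n}$.
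\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\fA\in Z$ be a Hodge generic point of $\fH$, and trivialize $\V$ near $\fA$.

Consider first $\fS$. The Lie algebra of $\Mon(\fS)$ contains $\fsp$ and $T_\fA\fS$, and $\dim\fS>2n-1$. By Lemma \ref{assoc} and Proposition \ref{lie}, it is $\fg(V^+)\oplus\fg(V^-)$, and $T_\fA\fS=R_1^+$. This algebra is its own normalizer in $\fg(V)$. So the generic special Mumford-Tate group on $\fS$ is $G(V^+)\times G(V^-)$.

Now let $G$ be the generic special Mumford-Tate group on a local branch of $Z$ at $\fA$, and let $\fh$ be its complex Lie algebra. The rational tensors fixed by $G$ are Hodge at $\fA$, so they are fixed by $Sp_{2n}$. Hence $\fsp\subset\fh$, and these tensors stay Hodge along $\fH$. Let $\mathfrak N$ be the germ at $\fA$ of their common Hodge locus. It contains the germ of $\fH$ and the branch of $Z$. A vector in its Zariski tangent space annihilates all these tensors, so it lies in $T=\fh\cap R_1$.

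If $T=M_0$, then $\mathfrak N$ is the germ of $\fH$, and $Z\subset\fH$. If $\fh=\fg(V^+)\oplus\fg(V^-)$, then $\mathfrak N$ contains the germ of $\fS$ and has the same tangent space, so $Z\subset\fS$. In every other case $\fh=\fg(V)$, by Proposition \ref{lie}. Conversely, if $Z$ lies in $\fH$ or $\fS$, then $G$ lies in the generic group of that locus. Thus $G$ is the group stated in (i)--(iii).

Finally, $\Mon(Z)$ is normal in $G$. It is nontrivial, since a nonzero tangent vector acts nontrivially on $1\in R$. This settles (i) and (iii), and shows in (ii) that $\Mon(Z)\supset G(V^+)$. By Lemma \ref{calc}(i), $T_\fA\fS$ acts faithfully on $V^-$. The same then holds at nearby points of $\fS$, among which are smooth points of $Z$. So $\Mon(Z)$ also contains $G(V^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose a smooth point $\fA\in Z\setminus\fH$. Put $T=T_\fA Z$, which has codimension at most $2$ in $R_1$. Let $\fh$ be the complex Lie algebra of $\Mon(Z)$.

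\emph{Step 1: $\fh$ acts irreducibly.} Otherwise its commutant, a graded semisimple algebra, has a nontrivial idempotent of degree zero. This gives a decomposition $R=R'\oplus R''$ of graded $T$-modules, with $1\in R'$ and $R''\ne0$.

Suppose $R_3\subset R''$. Then $T^3=0$, so the squares of elements of $T$ lie in a space of dimension at most $2$. The cone $\{t\in T:t^2=0\}$ thus has a component of dimension at least $5$. Its tangent space at a general point $t$ is killed by $t$, so $\rk t\le4$ and $t$ is minimal. By Corollary \ref{rank}, $t$ is determined up to a scalar by its pair. Hence $\dim\fF_2\ge4$, contrary to Lemma \ref{proj}.

So $R''=R''_1\oplus R''_2$. Since $TR''_2=0$, we have $\dim R''_2\le2$. For a nonzero $a\in R''_1$,
$$4\le\rk a\le\dim aT+2\le\dim R''_2+2.$$
Thus $R''_1\ne0$ implies $\dim R''_2=2$. The same argument applies to the summand $(R')^\perp$, whose two graded dimensions are interchanged. Hence $\dim R''_1=\dim R''_2=2$. Every nonzero $a\in R''_1$ is then minimal, with $R''_2\subset L_a$.

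If $W_a\ne W_{a'}$ and $U_a\ne U_{a'}$, then $\dim(L_a\cap L_{a'})\le1$ by \eqref{hopf}. So one of $W_a$, $U_a$ is constant on the line $\P(R''_1)$. By Lemma \ref{fam}(i) and (ii), the degree of the bundle $L$ on this line is divisible by $4$. On the other hand, multiplication by $a$ gives an isomorphism $L^*\otimes\sO(-1)\cong L$, so $\deg L=-2$. This is a contradiction.

\emph{Step 2: $\fh=\fsp_{20}$.} By Step 1, the grading operator lies in $\fh$ up to a scalar. If $\fh$ were not simple, $R$ would be a graded tensor product. The factors would have Hodge polynomials $1+x$ and $1+8x+x^2$, which \eqref{tensor} excludes.

The simple Lie algebras with an irreducible symplectic module of dimension $20$ are $\fsl_2$, $\fsp_4$, $\fsl_6$ (on $\wedge^3\C^6$) and $\fsp_{20}$. The first two are too small, since $\dim\fh\ge2\dim T\geq14$. For $\fsl_6$, the conditions $\dim R_0=1$ and $\dim R_1=9$ force the grading on $\C^6$ to have two consecutive pieces of dimension three. Then $T$ is exterior, contrary to Proposition \ref{ext}. So $\fh=\fsp_{20}$.

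The locus $\fS$ has dimension $6$, and $\Mon(\fS)=Sp_{14}\times Sp_6$ by Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{GSSZ}

\bibitem[AC]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).

\bibitem[AO]{AO} V. Ancona, G. Ottaviani, \emph{Unstable hyperplanes for Steiner bundles and multidimensional matrices}, Adv. Geom. 1 (2001).

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[GSSZ]{GSSZ} R. Gerkmann, M. Sheng, D. van Straten, K. Zuo, \emph{On the monodromy of the moduli space of Calabi-Yau threefolds coming from eight planes in $\P^3$}, Math. Ann. 355 (2013); arXiv:1006.5334.

\bibitem[Gra]{Gra} W. Graham, \emph{Nonemptiness of symmetric degeneracy loci}, Amer. J. Math. 127 (2005).

\bibitem[Gro]{Gro} B. Gross, \emph{A remark on tube domains}, Math. Res. Lett. 1 (1994).

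\bibitem[KM]{KM} M. Kita, K. Matsumoto, \emph{Duality for hypergeometric functions and invariant Gauss-Manin systems}, Compositio Math. 108 (1997).

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[MSY]{MSY} K. Matsumoto, T. Sasaki, M. Yoshida, \emph{The monodromy of the period map of a 4-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. 3 (1992).

\bibitem[MR]{MR} T. Mignon, N. Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004).

\bibitem[MZ]{MZ} D. Mirandola, G. Z\'emor, \emph{Critical pairs for the Product Singleton Bound}, arXiv:1501.06419.

\bibitem[SYY]{SYY} T. Sasaki, K. Yamaguchi, M. Yoshida, \emph{On the rigidity of differential systems modelled on Hermitian symmetric spaces and disproofs of a conjecture concerning modular interpretations of configuration spaces}, Adv. Stud. Pure Math. 25 (1997).

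\bibitem[SXZ]{SXZ} M. Sheng, J. Xu, K. Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. 272 (2015); arXiv:1407.0833.

\bibitem[SZ]{SZ} M. Sheng, K. Zuo, \emph{Polarized variation of Hodge structures of Calabi-Yau type and characteristic subvarieties over bounded symmetric domains}, Math. Ann. 348 (2010).

\bibitem[Te1]{Te1} T. Terasoma, \emph{Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections}, Ann. of Math. 132 (1990).

\bibitem[Te2]{Te2} T. Terasoma, \emph{Algebraic correspondences between genus three curves and certain Calabi-Yau varieties}, arXiv:1001.4846.

\bibitem[XX]{XX} X. Xia, J. Xu, \emph{Geometric monodromy of double covers of $\P^n$ branched along hyperplane arrangements}, arXiv:2512.07488.

\bibitem[Xu]{Xu} J. Xu, \emph{Zariski density of monodromy groups via Picard-Lefschetz type formula}, arXiv:1609.04165.

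\end{thebibliography}

\end{document}
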